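\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\cro}{\mathrm{cr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bal}{bal}

\begin{document}

\title{Euler's inequality for the $\Z_2$-genus and the failure of the Hanani--Tutte theorem on nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$\Z_2$-genus} $\g_0(G)$ and the \emph{Euler $\Z_2$-genus} $\eg_0(G)$ of a graph $G$ are defined like the genus $\g(G)$ and the Euler genus $\eg(G)$, except that adjacent edges may cross arbitrarily and nonadjacent edges may cross an even number of times.

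In 2019, Fulek and Kyn\v{c}l estimated these parameters for $K_{m,n}$ and for $2$-amalgamations. We remove the error terms from both results. We prove that the classical edge bounds for graphs and bipartite graphs on surfaces hold with $\eg_0$ in place of $\eg$. Hence $\g_0=\g$ and $\eg_0=\eg$ for all complete and complete bipartite graphs. In higher dimensions, the same argument proves K\"uhnel's generalized Heawood inequality for topological embeddings. For $2$-amalgamations we prove $|\g_0(G)-\g_0(G_1)-\g_0(G_2)|\le 1$, which answers a question of Schaefer and \v{S}tefankovi\v{c}.

We also disprove their conjecture that $\eg_0(G)=\eg(G)$ for every graph. We construct graphs with $\eg_0(G)\le(\frac12+\varepsilon)\eg(G)$, and so the strong Hanani--Tutte theorem fails on all nonorientable surfaces of large genus.
\end{abstract}

\section{Introduction}

Let $M_g$ and $N_g$ be the orientable and the nonorientable surface of genus $g$. Their Euler genera are $2g$ and $g$, respectively. The \emph{genus} $\g(G)$ of a graph $G$ is the least $g$ for which $G$ embeds on $M_g$, and the \emph{Euler genus} $\eg(G)$ is the least Euler genus of a surface on which $G$ embeds. Two edges are \emph{independent} if they have no common vertex, and a drawing is \emph{independently even} if any two independent edges cross an even number of times. Replacing embeddings by independently even drawings, we obtain the \emph{$\Z_2$-genus} $\g_0(G)$ and the \emph{Euler $\Z_2$-genus} $\eg_0(G)$. Thus $\g_0\le\g$, $\eg_0\le\eg$ and $\eg_0\le2\g_0$.

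By the strong Hanani--Tutte theorem, a graph with an independently even drawing in the plane is planar. Pelsmajer, Schaefer and Stasi~\cite{PSS} extended the theorem to the projective plane, and Fulek, Pelsmajer and Schaefer~\cite{FPS} to the torus. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} conjectured that $\g_0(G)=\g(G)$ and $\eg_0(G)=\eg(G)$ for every graph $G$. Fulek and Kyn\v{c}l~\cite{FK4} refuted the first equality by a graph with $\g=5$ and $\g_0\le4$. To our knowledge the second equality has remained open, as has the strong Hanani--Tutte theorem on every $N_g$ with $g\ge2$; see~\cite{FPS}.

An independently even drawing has no useful notion of a face, so Euler's formula gives no lower bound on $\eg_0$. Fulek and Kyn\v{c}l determined the $\Z_2$-genus of $K_{3,n}$ in~\cite{FKK}. In~\cite{FK} they expressed $\g_0$ and $\eg_0$ as minimum ranks of partial matrices and deduced that for $n\ge m\ge3$,
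\[
2\g_0(K_{m,n})\ge\eg_0(K_{m,n})\ge\frac{(m-2)(n-2)}{2}-(m-3).
\]
They asked for the exact values, already for $m=4$. Our first result is that the two standard consequences of Euler's formula hold without any loss, for all graphs.

\begin{theorem}\label{thm:euler}
Let $G=(V,E)$ be a graph with $|V|\ge3$. Then $|E|\le3|V|-6+3\eg_0(G)$. If $G$ is bipartite, then $|E|\le2|V|-4+2\eg_0(G)$.
\end{theorem}

\begin{corollary}\label{cor:exact}
For all $m,n\ge3$,
\begin{align*}
\g_0(K_{m,n})=\g(K_{m,n})&=\left\lceil\tfrac{(m-2)(n-2)}{4}\right\rceil, &
\eg_0(K_{m,n})=\eg(K_{m,n})&=\left\lceil\tfrac{(m-2)(n-2)}{2}\right\rceil,\\
\g_0(K_n)=\g(K_n)&=\left\lceil\tfrac{(n-3)(n-4)}{12}\right\rceil, &
\eg_0(K_n)=\eg(K_n)&=\left\lceil\tfrac{(n-3)(n-4)}{6}\right\rceil.
\end{align*}
\end{corollary}

The proof works in every dimension. A map of a simplicial complex is an \emph{almost embedding} if disjoint faces have disjoint images. We write $f_i(K)$ for the number of $i$-dimensional faces of $K$.

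\begin{theorem}\label{thm:kuhnel}
Let $k\ge1$. Suppose that a $k$-dimensional complex $K$ with $n\ge k+2$ vertices has an almost embedding in a compact PL $2k$-manifold $M$, and that $K$ or $M$ is $(k-1)$-connected. Let $\beta=\dim H_k(M;\Z_2)$.
\begin{enumerate}
\item[{\rm a)}] We have
\[
f_k(K)\le\min\left\{\binom{n}{k+1}-\binom{n-k-2}{k+1},\ (k+2)f_{k-1}(K)\right\}+\binom{2k+1}{k}\beta.
\]
In particular, if $K$ is the $k$-skeleton of a simplex, then $\binom{n-k-2}{k+1}\le\binom{2k+1}{k}\beta$.
\item[{\rm b)}] If $K$ is the join of $k+1$ discrete sets of sizes $n_0,\dots,n_k\ge2$, then $\prod_i(n_i-2)\le2^k\beta$.
\end{enumerate}
\end{theorem}

The inequality for the skeleton was conjectured by K\"uhnel~\cite{Ku} for $(k-1)$-connected $M$. Part a) for a ball $M$ contains the Gr\"unbaum--Kalai--Sarkaria inequality $f_k\le(k+2)f_{k-1}$. Adiprasito~\cite{Adi} announced versions of both for PL embeddings as consequences of a hard Lefschetz theorem; see~\cite{DS} for a critical discussion. We do not use that work. For almost embeddings of the skeleton, Goaoc et al.~\cite{GMP} and Pat\'ak and Tancer~\cite{PT} proved lower bounds on $\beta$ linear in $n$. Dzhenzher and Skopenkov~\cite{DS}, building on~\cite{FK}, proved a quadratic bound, and also $\beta\ge(n_0-3)^2/2^k$ for joins of sets of equal size $n_0\ge4$.

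Our next result concerns amalgamations. A graph $G=G_1\cup G_2$ is a \emph{$2$-amalgamation} of $G_1$ and $G_2$ if $V(G_1)\cap V(G_2)=\{u,v\}$. In this situation $|\g(G)-\g(G_1)-\g(G_2)|\le1$ by results of Stahl~\cite{St} and Decker, Glover and Huneke~\cite{DGH}, and $0\le\eg(G)-\eg(G_1)-\eg(G_2)\le2$ by a result of Miller~\cite{Mi}. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} asked whether the first bound holds for $\g_0$. Fulek and Kyn\v{c}l~\cite[Theorem~2]{FK} proved the upper bounds below. Their lower bounds have error terms that grow with the number of components of $G-u-v$, and they asked whether this dependence is necessary. It is not.

\begin{theorem}\label{thm:amalg}
If $G$ is a $2$-amalgamation of $G_1$ and $G_2$, then
\begin{enumerate}
\item[{\rm a)}] $\g_0(G_1)+\g_0(G_2)-1\le\g_0(G)\le\g_0(G_1)+\g_0(G_2)+1$, and
\item[{\rm b)}] $\eg_0(G_1)+\eg_0(G_2)\le\eg_0(G)\le\eg_0(G_1)+\eg_0(G_2)+2$.
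\end{enumerate}
\end{theorem}

These results might be read as evidence for the conjecture that $\eg_0=\eg$. Our last theorem shows that the conjecture is false.

\begin{theorem}\label{thm:counter}
For every $\varepsilon>0$ there is a nonplanar bipartite graph $G$ such that
\[
\eg_0(G)\le2\g_0(G)\le\left(\tfrac12+\varepsilon\right)\eg(G).
\]
Consequently, for every sufficiently large $h$, some graph has an independently even drawing on $N_h$ but no embedding on $N_h$.
\end{theorem}

Since $\eg\le2\g$, this also raises the known ratio $\g/\g_0$ from $5/4$ (see~\cite{FK4}) to $2-o(1)$.

\paragraph*{Organization.}
Section~\ref{sec:tools} translates drawings into matrices. Section~\ref{sec:rank} contains three independent results on ranks, which are the main part of the paper. We deduce Theorems~\ref{thm:euler} and~\ref{thm:kuhnel} in Section~\ref{sec:euler}, Theorem~\ref{thm:amalg} in Section~\ref{sec:amalg} and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:conclusion} lists open problems.

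\section{Topological and algebraic tools}\label{sec:tools}

Graphs and complexes are finite, and graphs are simple. See~\cite{MT} for graphs on surfaces. We identify a symmetric matrix with its bilinear form. Over $\Z_2$, such a matrix is \emph{alternate} if its diagonal is zero, or equivalently, if $A(z,z)=0$ for all $z$.

\subsection{Matrices representing drawings}

Let $K$ be a complex of dimension at most $k$ and let $\varphi\colon K\to\R^{2k}$ be a \emph{generic map}, that is, a PL map in general position. For $k=1$ this is a drawing of a graph in the plane. For disjoint $k$-faces $\sigma,\tau$ let $\cro_\varphi(\sigma,\tau)=|\varphi(\sigma)\cap\varphi(\tau)|\bmod2$. A symmetric matrix $A$ over $\Z_2$, indexed by the $k$-faces, \emph{represents} $\varphi$ if $A(\sigma,\tau)=\cro_\varphi(\sigma,\tau)$ for all disjoint $\sigma,\tau$.

\begin{lemma}[{\cite[Proposition 9 and Corollary 10]{FK}}]\label{lem:FK}
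For every graph $G$, $\eg_0(G)$ is the minimum rank of a symmetric matrix representing some plane drawing of $G$, and $2\g_0(G)$ is the minimum rank of an alternate such matrix.
\end{lemma}

For a $(k-1)$-face $\rho$, let $\delta_\rho$ be the indicator vector of the $k$-faces containing $\rho$. A vector $z$ is a \emph{cycle} if $\delta_\rho^\top z=0$ for all $\rho$. A \emph{finger move} is a matrix $\delta_\rho1_\tau^\top+1_\tau\delta_\rho^\top$, where $1_\tau$ is the indicator vector of a $k$-face $\tau$. As a bilinear form, it vanishes on pairs of cycles. We call $A$ \emph{compatible} with $K$ if it is the sum of a matrix representing a generic map of $K$ and some finger moves.

The next lemma is the mod~$2$ obstruction theorem of Pat\'ak and Tancer. It is needed only for Theorem~\ref{thm:kuhnel}.

\begin{lemma}[\cite{PT}]\label{lem:PT}
Suppose that a $k$-dimensional complex $K$ has an almost embedding in a compact PL $2k$-manifold $M$ whose restriction to the $(k-1)$-skeleton is null-homotopic. Then one can assign to the $k$-faces $\sigma$ classes $\psi(\sigma)\in H_k(M;\Z_2)$ so that the matrix of intersection numbers $\psi(\sigma)\cdot\psi(\tau)$ is compatible with $K$.
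\end{lemma}

\begin{lemma}[van Kampen~\cite{vK}]\label{lem:vK}
Let $K$ be the $k$-skeleton of a simplex with $2k+3$ vertices, or the join of $k+1$ three-point sets. For every generic map $\varphi\colon K\to\R^{2k}$, the sum of $\cro_\varphi(\sigma,\tau)$ over the unordered pairs of disjoint $k$-faces is $1$.
\end{lemma}

\subsection{Restriction to the cycle space}

Let $Z(G)\subseteq\Z_2^{E(G)}$ be the cycle space of a graph $G$.

\begin{lemma}\label{lem:cycle}
Let $A$ represent a plane drawing of $G$, and let $r$ be the rank of $A$ on $Z(G)$.
\begin{enumerate}
\item[{\rm a)}] If the edge sets $z,z'\in Z(G)$ have no vertex in common, then $A(z,z')=0$.
\item[{\rm b)}] We have $\eg_0(G)\le r$. If $A$ is alternate on $Z(G)$, then $2\g_0(G)\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) holds because two closed curves in the plane cross an even number of times.

For b), fix a spanning forest, and let $\pi$ send its edges to $0$ and every other edge to its fundamental cycle. The matrix $A'=\pi^\top A\pi$ has rank $r$, and it is alternate if $A$ is alternate on $Z(G)$. The symmetric form $A+A'$ vanishes on $Z(G)\times Z(G)$. Since the vectors $\delta_v$ span the annihilator of $Z(G)$, this form is a sum of finger moves and matrices $\delta_v\delta_v^\top$. A finger move with $v\notin e$ is realized by pulling the edge $e$ over the vertex $v$. The other summands vanish on independent pairs of edges. Thus $A'$ represents a plane drawing of $G$, and Lemma~\ref{lem:FK} applies.
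\end{proof}

\section{Minimum rank of partial symmetric matrices}\label{sec:rank}

\subsection{Lower bounds from stresses}

The reader interested only in graphs may put $k=1$ throughout this subsection.

\begin{proposition}\label{prop:stress}
Let $k\ge1$ and let $A$ be compatible with a complex $K$ of dimension at most $k$ on $n$ vertices.
\begin{enumerate}
\item[{\rm a)}] If $n\ge k+2$, then
\[
\binom{2k+1}{k}\rank A\ge f_k(K)-\min\left\{\binom n{k+1}-\binom{n-k-2}{k+1},\ (k+2)f_{k-1}(K)\right\}.
\]
\item[{\rm b)}] If $K$ is a subcomplex of the join of discrete sets $V_0,\dots,V_k$ of sizes $n_i\ge2$, then
\[
2^k\rank A\ge f_k(K)-\prod_in_i+\prod_i(n_i-2).
\]
\end{enumerate}
\end{proposition}

We turn the crossing parities into a quadratic form on a space of stresses, and show that this form has no nontrivial zero. Using such \emph{anisotropy} over a field of rational functions of characteristic $2$ is an idea of Papadakis and Petrotou~\cite{PP}, who applied it to face rings of spheres. The stresses in part b) are those of the bipartite rigidity theory of Kalai, Nevo and Novik~\cite{KNN}.

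Let $V$ be the vertex set, and extend the generic map $\varphi$ from the definition of compatibility to the complete $k$-dimensional complex on $V$. Let $F$ be a field of characteristic $2$, and choose a vector $p_v\in F^{2k+2}$ for each $v\in V$. For a face $\sigma$ put $p_\sigma=\bigwedge_{v\in\sigma}p_v$; the order of the factors does not matter. Below, $I$ ranges over the $(k+1)$-subsets of $\{1,\dots,2k+2\}$, and $\bar I$ is the complement of $I$. For a $k$-face $\sigma$, the coordinates $p_\sigma^I$ of $p_\sigma$ are the maximal minors of the matrix with rows $p_v$, $v\in\sigma$. By Laplace expansion,
\[
[\sigma,\tau]:=\sum_Ip_\sigma^Ip_\tau^{\bar I}
\]
is the determinant of the $2k+2$ vectors of $\sigma$ and $\tau$. It is zero if $\sigma\cap\tau\ne\emptyset$.

A \emph{stress} is an $F$-valued function $\omega$ on the $k$-faces such that $\sum_{\sigma\supset\rho}\omega_\sigma p_\sigma=0$ for every $(k-1)$-face $\rho$. Equivalently, each vector $z_I(\omega)=(\omega_\sigma p_\sigma^I)_\sigma$ is a cycle over $F$. Summing over unordered pairs of disjoint $k$-faces, we define
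\[
\Phi(\omega)=\sum_{\{\sigma,\tau\}}\cro_\varphi(\sigma,\tau)\,\omega_\sigma\omega_\tau[\sigma,\tau].
\]

\begin{lemma}\label{lem:Phi}
For all stresses $\omega,\omega'$ we have $\Phi(\omega+\omega')=\Phi(\omega)+\Phi(\omega')$. If $\omega$ is supported on $K$, then
\begin{equation}\label{eq:Phi}
\Phi(\omega)=\sum_{I\ni1}A\bigl(z_I(\omega),z_{\bar I}(\omega)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi'$ be a small generic translate of $\varphi$, and put $C(\sigma,\tau)=|\varphi(\sigma)\cap\varphi'(\tau)|\bmod2$ for all ordered pairs of $k$-faces. Then $C$ agrees with $\cro_\varphi$ on disjoint pairs. Two $k$-cycles in general position in $\R^{2k}$ meet in an even number of points, so the bilinear form $C$ vanishes on pairs of cycles over $\Z_2$, and therefore over $F$. Hence
\[
\Phi(\omega+\omega')+\Phi(\omega)+\Phi(\omega')=\sum_{\sigma,\tau}C(\sigma,\tau)\,\omega_\sigma\omega'_\tau[\sigma,\tau]=\sum_IC\bigl(z_I(\omega),z_{\bar I}(\omega')\bigr)=0.
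\]

Finger moves do not change the right side of~\eqref{eq:Phi}, so we may assume that $A$ represents the restriction of $\varphi$ to $K$. The right side equals $\sum_{\sigma,\tau}A(\sigma,\tau)\omega_\sigma\omega_\tau c(\sigma,\tau)$, where $c(\sigma,\tau)=\sum_{I\ni1}p_\sigma^Ip_\tau^{\bar I}$. We have $c(\sigma,\tau)+c(\tau,\sigma)=[\sigma,\tau]$. Moreover, $c(\sigma,\sigma)$ is the determinant whose rows are the vectors $p_v$, $v\in\sigma$, followed by the same vectors with the first coordinate replaced by $0$. Row operations produce $k+1\ge2$ rows proportional to the first unit vector, so $c(\sigma,\sigma)=0$. Since $A$ is symmetric, only disjoint pairs contribute, and~\eqref{eq:Phi} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stress}]
Let $W$ be a space of stresses supported on $K$ such that $\Phi(\omega)\ne0$ for all nonzero $\omega\in W$. By~\eqref{eq:Phi}, the linear map $\omega\mapsto(Az_I(\omega))_{I\ni1}$ is injective on $W$. Therefore
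\begin{equation}\label{eq:dim}
\dim W\le\bigl|\{I\ni1:\ z_I\text{ is not identically zero on }W\}\bigr|\cdot\rank A.
\end{equation}
There are $\binom{2k+1}k$ sets $I$ containing $1$. It remains to find a large $W$. We write $e_1,\dots,e_{2k+2}$ for the unit vectors.

\medskip
a) Fix $B=\{b_1,\dots,b_{k+2}\}\subseteq V$ and put $p_{b_j}=e_j$. For $v\notin B$ put
\[
p_v=(a_{v,1},\dots,a_{v,k+2},c_{v,1},\dots,c_{v,k}),
\]
where all the entries are independent indeterminates. Let $F_0=\Z_2(c)$ and $F=F_0(a)$.

Let $\sigma$ be a $k$-face disjoint from $B$, and let $U=B\cup\sigma$. For $v\in U$ let $\lambda_v$ be the determinant of the vectors of $U\setminus\{v\}$. Then $\sum_{v\in U}\lambda_vp_v=0$. It follows that $\omega^\sigma$, defined by $\omega^\sigma_\tau=\prod_{v\in\tau}\lambda_v$ for $\tau\subset U$ and by zero elsewhere, is a stress. For disjoint $k$-faces $\tau,\tau'\subset U$ we have $\omega^\sigma_\tau\omega^\sigma_{\tau'}[\tau,\tau']=\prod_{v\in U}\lambda_v$. For $v\in\sigma$, the element $\lambda_v$ is a nonzero $k\times k$ determinant in $F_0$, and the linear dependence gives $\lambda_{b_j}=\sum_{v\in\sigma}\lambda_va_{v,j}$. By Lemma~\ref{lem:vK},
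\[
\Phi(\omega^\sigma)=\prod_{v\in\sigma}\lambda_v\cdot\prod_{j=1}^{k+2}\Bigl(\sum_{v\in\sigma}\lambda_va_{v,j}\Bigr).
\]
This polynomial over $F_0$ is a combination of squarefree monomials in the variables $a$. It contains a monomial involving every vertex of $\sigma$, and that monomial occurs in no $\Phi(\omega^{\sigma'})$ with $\sigma'\neq\sigma$. The squarefree monomials are linearly independent over the field $F_0(a_{v,j}^2:v\notin B,\ j\le k+2)$, which contains all squares of $F$. By Lemma~\ref{lem:Phi},
\[
\Phi\Bigl(\sum_\sigma t_\sigma\omega^\sigma\Bigr)=\sum_\sigma t_\sigma^2\,\Phi(\omega^\sigma)\ne0
\]
unless all $t_\sigma\in F$ are zero. So the stresses $\omega^\sigma$ span a space $W_0$ of dimension $\binom{n-k-2}{k+1}$ on which $\Phi$ has no nontrivial zero. Let $W$ consist of the members of $W_0$ supported on $K$. Its codimension in $W_0$ is at most $\binom n{k+1}-f_k(K)$, and~\eqref{eq:dim} gives the first bound.

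For the second bound we check that every stress $\omega$ lies in $W_0$. After subtracting multiples of the $\omega^\sigma$, we may assume that every face in the support of $\omega$ meets $B$. Suppose that $\omega\ne0$, and choose $\tau$ in the support with $|\tau\cap B|$ minimal. Obtain $\rho$ from $\tau$ by removing a vertex of $B$. All faces in the support that contain $\rho$ have the form $\rho\cup\{b\}$ with $b\in B$. The vectors of $\rho\cup B$ are linearly independent, so the equation at $\rho$ forces $\omega_\tau=0$, a contradiction. Thus $W$ is the space of all stresses on $K$. The equation at a $(k-1)$-face $\rho$ takes values in the $(k+2)$-dimensional space $p_\rho\wedge F^{2k+2}$. Hence $\dim W\ge f_k(K)-(k+2)f_{k-1}(K)$.

\medskip
b) Fix distinct $b_i,b_i'\in V_i$ and put $p_{b_i}=e_{2i+1}$ and $p_{b'_i}=e_{2i+2}$. For every other $v\in V_i$ put $p_v=a_ve_{2i+1}+e_{2i+2}$, where the $a_v$ are independent indeterminates, and let $F=\Z_2(a)$. For a face $\sigma$ of the join, $p_\sigma^I=0$ unless $I$ has one element in each pair $\{2i+1,2i+2\}$. Only $2^k$ such sets contain $1$.

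Let $\sigma=\{v_0,\dots,v_k\}$ with $v_i\in V_i\setminus\{b_i,b_i'\}$. Put $U_i=\{b_i,b_i',v_i\}$, $\lambda_{b_i}=a_{v_i}$ and $\lambda_{b_i'}=\lambda_{v_i}=1$. Then $\sum_{v\in U_i}\lambda_vp_v=0$, and each $\lambda_v$ is the $2\times2$ determinant of the other two vectors of $U_i$. Define $\omega^\sigma_\tau=\prod_{v\in\tau}\lambda_v$ on the join of $U_0,\dots,U_k$, and zero elsewhere. As before, $\omega^\sigma$ is a stress, and Lemma~\ref{lem:vK} gives $\Phi(\omega^\sigma)=a_{v_0}\cdots a_{v_k}$. These are distinct squarefree monomials. Hence the $\omega^\sigma$ span a space of dimension $\prod_i(n_i-2)$ on which $\Phi$ has no nontrivial zero. Its members supported on $K$ form a subspace of codimension at most $\prod_in_i-f_k(K)$, and we apply~\eqref{eq:dim}.
\end{proof}

\subsection{Symmetric forms with two free blocks}

The following lemma is a coordinate-free relative of the completion formulas of Cohen et al.~\cite{CJRW} and of~\cite[Section~4.2]{FK}. The two free blocks are allowed to overlap, which is what removes the dependence on the number of components.

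Let $A$ be a symmetric bilinear form on a finite-dimensional space $Z$ over $\Z_2$. Write $\rk(S,S')$ for the rank of $A$ on $S\times S'$. Fix subspaces $X,Y\subseteq Z$. Put $N=X\cap Y$, $W=\{z\in Z:A(N,z)=0\}$, and
\[
\mu(A)=2\rk(N,Z)-\rk(N,N)+\rk(X\cap W,Y\cap W).
\]
This number depends only on the values of $A$ on $N\times Z$ and on $X\times Y$.

\begin{lemma}\label{lem:mu}
We have $\mu(A)\le\rank A$. There are symmetric forms $P,Q$ on $Z$ with $P(X,Z)=Q(Y,Z)=0$ and $\rank(A+P+Q)\le\mu(A)$. If $A$ is alternate, then there are alternate forms $P,Q$ with $P(X,Z)=Q(Y,Z)=0$ and $\rank(A+P+Q)\le\mu(A)+1$.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:split}
\rank A=2\rk(N,Z)-\rk(N,N)+\rk(W,W).
\end{equation}
Indeed, after factoring out the radical we may assume that $A$ is nondegenerate. With $\nu=\dim N$ and $\nu'=\dim(N\cap W)$, the three ranks on the right are $\nu$, $\nu-\nu'$ and $\dim Z-\nu-\nu'$. This proves~\eqref{eq:split}, and with it $\mu(A)\le\rank A$.

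Write $W=N'\oplus X'\oplus Y'\oplus R$, where $N'=N\cap W$, $X\cap W=N'\oplus X'$ and $Y\cap W=N'\oplus Y'$. Since $A(N',W)=0$, the last term of $\mu(A)$ is $r=\rk(X',Y')$. Choose bases $(x_i)$ of $X'$ and $(y_j)$ of $Y'$ such that $A(x_i,y_j)=1$ exactly when $i=j\le r$.

Take a nondegenerate symmetric form on a space of dimension $r$. In the alternate case, take a nondegenerate alternate form on a space of dimension $2\lceil r/2\rceil$ instead. Let $(u_i)$ and $(u_i^*)$ be dual bases for this form. Let $A'$ be its pullback to $W$ under the linear map that sends $x_i\mapsto u_i$ and $y_i\mapsto u_i^*$ for $i\le r$, and sends the other basis vectors, $N'$ and $R$ to zero. Then $\Delta=A|_W+A'$ vanishes on $N'\times W$ and on $X'\times Y'$.

Let $P_0$ be the pullback of $\Delta$ under the projection of $W$ onto $Y'\oplus R$, and let $Q_0=\Delta+P_0$. Then $P_0(X\cap W,W)=0$ and $Q_0(Y\cap W,W)=0$. So $P_0$ is a form on the subspace $W/(X\cap W)$ of $Z/X$. Extend it to $Z/X$ by means of a projection onto this subspace, and call the resulting form $P$. Define $Q$ from $Q_0$ in the same way, using $Z/Y$. In the alternate case all these forms are alternate.

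The form $A+P+Q$ agrees with $A$ on $N\times Z$ and with $A'$ on $W\times W$. Now apply~\eqref{eq:split} to it.
\end{proof}

\subsection{Sums of tournament matrices}\label{sec:tournament}

Let $q=2^m$ with $m\ge3$ odd. We identify the integers $0,\dots,q-1$ with binary words of length $m$. A set $D$ of such words is \emph{admissible} if it is closed under cyclic shifts, contains exactly one word from each complementary pair $\{i,q-1-i\}$, and contains $q-1$. For $a,b\in\F_q$ let
\[
T_D(a,b)=\sum_{i\in D}a^ib^{q-1-i},
\]
where $0^0=1$. The next lemma says that $T_D$ is both a tournament matrix over $\Z_2$ and a projection.

\begin{lemma}\label{lem:tournament}
Let $D$ be admissible. Then $T_D(a,b)\in\Z_2$, $T_D(a,a)=0$, and $T_D(a,b)+T_D(b,a)=1$ for $a\ne b$. For $0\le j<q$, the sum $\sum_bT_D(a,b)b^j$ equals $a^j$ if $j\in D$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Squaring shifts the exponents cyclically, so $T_D(a,b)^2=T_D(a,b)$. Next, $T_D(a,a)=|D|a^{q-1}=0$, since $|D|=q/2$ is even. For $a\ne b$ we have $T_D(a,b)+T_D(b,a)=(a^q-b^q)/(a-b)=1$. Finally, $\sum_bb^n$ is $1$ if $n$ is a positive multiple of $q-1$, and $0$ otherwise. Since $0\notin D$, the exponent $q-1-i+j$ with $i\in D$ is such a multiple only for $i=j$.
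\end{proof}

Fix $d\ge2$ and a polynomial ring with two systems of variables,
\begin{equation}\label{eq:coordinates}
\Z_2[x_1,\dots,x_d]=\Z_2[y_1,\dots,y_d],
\end{equation}
such that each $y_i$ has degree at most $4$ in the variables $x$, and vice versa. Let $E$ be the set of $\F_q$-points of this ring. Each of $x$ and $y$ identifies $E$ with $\F_q^d$. Given an admissible set $D_x$, define an $E\times E$ matrix over $\Z_2$ by
\[
T_x(e,f)=\begin{cases}T_{D_x}(x_1(e),x_1(f))&\text{if }x_i(e)=x_i(f)\text{ for all }i\ge2,\\0&\text{otherwise.}\end{cases}
\]
Define $T_y$ in the same way from $y$ and an admissible set $D_y$. We let these matrices act on functions $E\to\F_q$. By Lemma~\ref{lem:tournament}, $T_x$ fixes a monomial $x^i=x_1^{i_1}\cdots x_d^{i_d}$ with $i_1<q$ if $i_1\in D_x$, and kills it otherwise. The same holds for $T_y$ and the monomials in $y$.

\begin{proposition}\label{prop:sum}
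Let $q=2^{s^3}$, where $s\to\infty$ through odd integers. There are admissible sets $D_x,D_y$ such that $\rank(T_x+T_y)\le(\frac12+o(1))q^d$.
\end{proposition}

The idea is that a change of variables of bounded degree mixes only nearby binary digits of the exponents. We let membership in $D_x$ depend on a few rare patterns, and membership in $D_y$ on the majority of all digits. The two projections then behave almost independently. We were led to this by the Tanner codes on coset graphs of Dinur, Liu and Zhang~\cite{DLZ} and Gulshen and Kaufman~\cite{GK}. The latter use Reed--Muller codes, which correspond to the majority rule on both sides.

\begin{proof}
Throughout, $s$ is large and the implied constants may depend on $d$. Put
\[
L=s^2,\quad Q=2^L,\quad w=\lceil\tfrac{11}4\log_2s\rceil,\quad b=\lceil2\log_2s\rceil,\quad B=2^b,\quad R=Q/B,\quad C=4d.
\]
Thus $q=Q^s$, and a word of length $m=s^3$ consists of $s$ \emph{blocks} of length $L$.

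\medskip
\emph{The admissible sets.}
For a binary word $i$, let $\bal(i)$ be the number of ones minus the number of zeros. Let $\alpha(i)$ be the number of occurrences of $w$ consecutive ones minus the number of occurrences of $w$ consecutive zeros. For a word of length $m$, define $\alpha^\circ(i)$ in the same way, reading the word cyclically. Put
\[
D_y=\{i:\bal(i)>0\},\qquad D_x=\{i:\alpha^\circ(i)>0\}\cup\{i:\alpha^\circ(i)=0,\ \bal(i)>0\}.
\]
Both sets are admissible, because $m$ is odd and complementation negates $\bal$ and $\alpha^\circ$.

Let $H$ be the $\Z_2$-span of the monomials $x^i$ with all exponents less than $Q$. For $f_0,\dots,f_{s-1}\in H$ put
\[
\Pi(f_0,\dots,f_{s-1})=\prod_{t=0}^{s-1}f_t^{Q^t}.
\]
This map is multilinear over $\Z_2$. It sends the tuples of monomials bijectively to the monomials with all exponents less than $q$. Hence, as the $f_t$ range over any basis of $H$, the $q^d$ products form a basis of the space of functions $E\to\F_q$. We now construct two labeled bases of $H$, adapted to $T_x$ and to $T_y$.

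\medskip
\emph{A basis for $T_x$.}
Let $\mathcal X$ be the monomial basis of $H$. The \emph{label} of $x^i$ is $\alpha(i_1)$, where $i_1$ is read as a word of length $L$. Call $x^i$ \emph{good} if $i_1$ neither begins nor ends with $\lceil w/2\rceil$ equal digits. The fraction of elements that are not good is $O(2^{-w/2})=o(1/s)$.

Suppose that $f_0,\dots,f_{s-1}\in\mathcal X$ are good. In the exponent of $x_1$ in their product $\Pi$, no $w$ consecutive equal digits cross a boundary between blocks. So $\alpha^\circ$ of this exponent is the sum of the labels. Therefore:
\begin{itemize}
\item[(X)] $T_x$ kills $\Pi(f_0,\dots,f_{s-1})$ if the sum of the labels is negative, and fixes it if the sum is positive.
\end{itemize}

\emph{A basis for $T_y$.}
Consider the polynomials
\[
y^j(x^h)^R,\qquad\text{where }0\le j_n<R\text{ and }0\le h_n<B-C\text{ for all }n,\text{ and }(j_1\bmod B)<B-C.
\]
They lie in $H$, because $y^j$ has degree less than $CR$ in the variables $x$. They are linearly independent, because the ring~\eqref{eq:coordinates} is a free module over its subring of $R$th powers, with basis $\{y^j:0\le j_n<R\}$. Their number is $(1-C/B)^{d+1}Q^d=(1-o(1/s))Q^d$. Call them \emph{good}, and extend them to a basis $\mathcal Y$ of $H$.

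The word $j_1$ has $L-b$ digits. We \emph{label} $y^j(x^h)^R$ by the value of $\bal$ on the $L-2b$ digits of $j_1$ above the lowest $b$. The label of a uniformly random good element is a sum of $L-2b$ independent uniform signs.

The polynomial $x^h$ has degree less than $CB$ in the variables $y$. So in every $y$-monomial of $y^j(x^h)^R$, the exponent of $y_1$ is $j_1+R\gamma+Q\gamma'$ for some $0\le\gamma<B$ and $0\le\gamma'<C$. Let $f_0,\dots,f_{s-1}\in\mathcal Y$ be good, and let $j^{(t)}$ be the value of $j_1$ for $f_t$. Using $y_1^q=y_1$, we can write their product $\Pi$, as a function on $E$, as a sum of $y$-monomials in which the exponent of $y_1$ has the form
\[
\sum_{t=0}^{s-1}Q^t\bigl(j^{(t)}+\gamma'_{t-1}+R\gamma_t\bigr),
\]
with the indices taken modulo $s$. Since $(j^{(t)}\bmod B)<B-C$, adding $\gamma'_{t-1}$ changes only the lowest $b$ digits of $j^{(t)}$. So this exponent is less than $q$, and the middle $L-2b$ digits of its $t$th block are those of $j^{(t)}$. Its value of $\bal$ differs from the sum of the labels by at most $2bs$. Therefore:
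\begin{itemize}
\item[(Y)] $T_y$ kills $\Pi(f_0,\dots,f_{s-1})$ if the sum of the labels is less than $-2bs$, and fixes it if the sum is greater than $2bs$.
\end{itemize}

\emph{A common basis.}
Order each of $\mathcal X$ and $\mathcal Y$ by listing first the good elements by increasing label, and then the rest. Any two complete flags have a common adapted basis. Thus there are a basis $\mathcal B$ of $H$ and bijections $\pi_x\colon\mathcal B\to\mathcal X$ and $\pi_y\colon\mathcal B\to\mathcal Y$ with the following property. Each $f\in\mathcal B$ is a sum of elements of $\mathcal X$ that come no later than $\pi_x(f)$, and also a sum of elements of $\mathcal Y$ that come no later than $\pi_y(f)$.

Choose $f_0,\dots,f_{s-1}\in\mathcal B$ independently and uniformly. Let $\alpha_t$ be the label of $\pi_x(f_t)$. Let $\beta_t$ be the label of $\pi_y(f_t)$ if this element is good, and a fresh sum of $L-2b$ uniform signs otherwise. The pairs $(\alpha_t,\beta_t)$ are independent and identically distributed. We know the distributions of $\alpha_t$ and $\beta_t$, though not their joint distribution.

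\begin{claim}\label{cl:prob}
$\Pr\bigl(\sum_t\alpha_t<0\text{ and }\sum_t\beta_t<-2bs\bigr)=\frac14+o(1)$.
\end{claim}

\begin{proof}
In a uniformly random word of length $L$, consider for each position the event that a maximal constant run of length at least $w$ starts there. The probabilities of these events sum to $\theta=(L-w+2)2^{-w}=\Theta(s^{-3/4})$, and any two of the events are disjoint or independent. We have $\alpha=0$ if none of them occurs, and $\alpha\ne0$ if exactly one occurs. Hence $\theta-\theta^2\le\Pr(\alpha_t\ne0)\le\theta$.

It follows that $J=\{t:\alpha_t\ne0\}$ has size $\Theta(s^{1/4})$ with probability $1-o(1)$. Given the values $|\alpha_t|$, the signs of the nonzero $\alpha_t$ are independent and uniform. The Erd\H{o}s--Littlewood--Offord inequality gives $\Pr(\sum\alpha_t=0)=o(1)$, and so $\Pr(\sum\alpha_t<0)=\frac12-o(1)$.

For $t\notin J$ put $\beta_t'=\beta_t$. For $t\in J$ let $\beta'_t$ be a fresh sample from the distribution of $\beta_t$ conditioned on $\alpha_t=0$. Then the sequence $(\beta'_t)$ is independent of the sequence $(\alpha_t)$. The conditioning event has probability $1-o(1)$, so by Hoeffding's inequality all $|\beta_t|$ and $|\beta_t'|$ are at most $\sqrt L\log s$ with probability $1-o(1)$. Thus, with probability $1-o(1)$,
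\[
\Bigl|\sum\beta_t-\sum\beta'_t\Bigr|=O\bigl(s^{1/4}\sqrt L\log s\bigr)=o\bigl(\sqrt{sL}\bigr).
\]
Also $2bs=o(\sqrt{sL})$, and $\sum\beta_t/\sqrt{sL}$ converges to a standard normal variable. Hence the events $\sum\beta_t<-2bs$ and $\sum\beta'_t<0$ have probability $\frac12+o(1)$, and their symmetric difference has probability $o(1)$. The latter event is independent of $(\alpha_t)$, and the claim follows.
\end{proof}

With probability $1-o(1)$, all $\pi_x(f_t)$ and $\pi_y(f_t)$ are good. Suppose that this happens together with the event in Claim~\ref{cl:prob}. Each $f_t$ is then a sum of good elements of $\mathcal X$ with labels at most $\alpha_t$, and a sum of good elements of $\mathcal Y$ with labels at most $\beta_t$. By multilinearity, (X) and (Y), both $T_x$ and $T_y$ kill $\Pi(f_0,\dots,f_{s-1})$. These products belong to a basis of the function space, so the common kernel of $T_x$ and $T_y$ has dimension at least $(\frac14-o(1))q^d$.

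Now negate all labels and repeat the construction of the common basis. The distributions of the labels are symmetric, so the same argument shows that the space fixed by both $T_x$ and $T_y$ has dimension at least $(\frac14-o(1))q^d$. The two spaces intersect trivially, and in characteristic $2$ both lie in the kernel of $T_x+T_y$. The rank of this matrix is the same over $\Z_2$ and over $\F_q$, which finishes the proof.
\end{proof}

\section{The $\Z_2$-genus and the Euler $\Z_2$-genus of $K_{m,n}$ and $K_n$}\label{sec:euler}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
By Lemma~\ref{lem:FK}, some matrix of rank $\eg_0(G)$ is compatible with $G$. Apply Proposition~\ref{prop:stress} with $k=1$. Since $\binom n2-\binom{n-3}2=3n-6$, part a) gives the first inequality. Since $n_0n_1-(n_0-2)(n_1-2)=2(n_0+n_1)-4$, part b) gives the second one if both vertex classes have at least two vertices. Otherwise $G$ is a forest and $|E|\le|V|-1\le2|V|-4$.
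\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The values of $\g$ and $\eg$ are the theorems of Ringel and of Ringel and Youngs; see~\cite[Section~4.4]{MT}. They bound $\g_0$ and $\eg_0$ from above. Theorem~\ref{thm:euler} and $2\g_0\ge\eg_0$ give the matching lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kuhnel}]
Since $K$ or $M$ is $(k-1)$-connected, the restriction of the almost embedding to the $(k-1)$-skeleton is null-homotopic. The compatible matrix from Lemma~\ref{lem:PT} has rank at most $\beta$, and Proposition~\ref{prop:stress} gives both parts. Note that the $k$-skeleton of a simplex and the join of $k+1$ nonempty sets are $(k-1)$-connected, so for these complexes no connectivity of $M$ is needed.
\end{proof}

\section{Amalgamations}\label{sec:amalg}

\begin{proof}[Proof of Theorem~\ref{thm:amalg}]
The upper bounds are part of~\cite[Theorem~2]{FK}. For the lower bounds, let $A$ represent a plane drawing of $G$. For $i=1,2$, let $Z_i=Z(G_i)$ and let $A_i$ be the restriction of $A$ to $Z_i$. Let $X_i$ and $Y_i$ be the subspaces of $Z_i$ consisting of the edge sets that avoid $u$ and $v$, respectively. Define $\mu(A_i)$ with respect to $X_i$ and $Y_i$.

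Let $\hat A$ be the form on $Z_1\oplus Z_2$ obtained by pulling back $A$ under $(z_1,z_2)\mapsto z_1+z_2$. Define $\mu(\hat A)$ with respect to $X=X_1\oplus X_2$ and $Y=Y_1\oplus Y_2$. Two edge sets $z_1\in Z_1$ and $z_2\in Z_2$ have no common vertex if one of them avoids both $u$ and $v$, or if one avoids $u$ and the other avoids $v$. By Lemma~\ref{lem:cycle}~a), the form $\hat A$ therefore agrees with the orthogonal sum $A_1\oplus A_2$ on $(X\cap Y)\times(Z_1\oplus Z_2)$ and on $X\times Y$. These values determine $\mu$, and each of the three ranks defining $\mu$ is additive over orthogonal sums. By Lemma~\ref{lem:mu},
\begin{equation}\label{eq:additive}
\mu(A_1)+\mu(A_2)=\mu(\hat A)\le\rank\hat A\le\rank A.
\end{equation}

Let $P$ be a symmetric form on $Z_i$ with $P(X_i,Z_i)=0$. Its value depends only on the edges at $u$ used by its two arguments. So $P$ is the restriction of a symmetric matrix supported on pairs of edges at $u$. The same holds for $Y_i$ and $v$. Adding such matrices does not change the entries of independent pairs. Hence each form $A_i+P+Q$ from Lemma~\ref{lem:mu} is the restriction to $Z_i$ of a matrix representing a plane drawing of $G_i$. Lemma~\ref{lem:cycle}~b) gives
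\[
\eg_0(G_i)\le\mu(A_i),\qquad\text{and}\qquad2\g_0(G_i)\le\mu(A_i)+1\ \text{ if $A$ is alternate.}
\]
By Lemma~\ref{lem:FK}, we can choose $A$ of rank $\eg_0(G)$, and then~\eqref{eq:additive} gives b). We can also choose an alternate $A$ of rank $2\g_0(G)$. Then~\eqref{eq:additive} gives $2\g_0(G_1)+2\g_0(G_2)\le2\g_0(G)+2$, which is a).
\end{proof}

\section{Separating the Euler $\Z_2$-genus from the Euler genus}\label{sec:counter}

We apply Proposition~\ref{prop:sum} to algebraically defined graphs of large girth, similar to those of Lazebnik and Ustimenko~\cite{LU}. For completeness we include a short construction.

\begin{lemma}\label{lem:girth}
For every $r\ge3$ there are coordinates~\eqref{eq:coordinates} with $d=2r$ and the following property. For every power $q$ of $2$, the set $E$ of $\F_q$-points is the edge set of a $q$-regular bipartite graph with vertex classes $X,Y$ and girth greater than $r$. Two edges have the same endpoint in $X$ exactly when they agree in $x_2,\dots,x_d$, and the same endpoint in $Y$ exactly when they agree in $y_2,\dots,y_d$.
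\end{lemma}

\begin{proof}
Consider the associative $\F_q$-algebra generated by $\xi$ and $\eta$, in which $\xi^2=\eta^2=0$ and all words of length greater than $r$ are zero. It has a basis consisting of $1$ and the $2r$ alternating words of lengths $1,\dots,r$. The elements with constant term $1$ form a group $E$, with subgroups $E_\xi=\{1+t\xi:t\in\F_q\}$ and $E_\eta=\{1+t\eta:t\in\F_q\}$. Let $X$ and $Y$ be the sets of left cosets of $E_\xi$ and $E_\eta$, and let $e\in E$ join $eE_\xi$ to $eE_\eta$. The graph is simple, since $E_\xi\cap E_\eta=\{1\}$.

A cycle of length $\ell$ gives a relation $(1+t_1\xi)(1+t_2\eta)\cdots(1+t_\ell\eta)=1$ with all $t_i\ne0$. If $\ell\le r$, the word $\xi\eta\cdots\xi\eta$ of length $\ell$ has the coefficient $t_1\cdots t_\ell\ne0$ on the left side, a contradiction.

Let $x_1$ be the coefficient of $\xi$ in $e$. Then $e'=e(1+x_1\xi)$ is the unique element of $eE_\xi$ in which $\xi$ has coefficient $0$. Let $x_2,\dots,x_d$ be the coefficients of the other nonempty words in $e'$. Since $e=e'(1+x_1\xi)$, the vector $x$ and the coefficient vector of $e$ are related by mutually inverse polynomial maps over $\Z_2$ of degree at most $2$, which do not depend on $q$. Define $y$ in the same way using $\eta$. Then each of $x,y$ has degree at most $4$ in the other.
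\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $r$, let $q=2^{s^3}$ with $s$ odd and large, and let $G=(V,E)$ be the graph from Lemma~\ref{lem:girth}. We have $|E|=q^d$ and $|V|=2|E|/q$. Let $T_x,T_y$ be given by Proposition~\ref{prop:sum}.

Place $X$ and $Y$ on two parallel lines, ordered in the same direction, and draw the edges as segments in general position. Write $e_X$ and $e_Y$ for the endpoints of an edge $e$, and put
\[
S(e,f)=\mathbf 1_{e_X<f_X}+\mathbf 1_{e_Y<f_Y}\in\Z_2.
\]
Then $\rank S\le|X|+|Y|=|V|$. Let $A=S+T_x+T_y$.

If $e$ and $f$ are independent, then $A(e,f)=S(e,f)$ is their number of crossings. If they are distinct and adjacent, then $S(e,f)+S(f,e)=1$. In this case exactly one of $T_x,T_y$ also contributes $1$ to $A(e,f)+A(f,e)$, by Lemma~\ref{lem:tournament}, and so $A(e,f)=A(f,e)$. The diagonal of $A$ is zero. Thus $A$ is an alternate matrix representing the drawing. By Lemma~\ref{lem:FK} and Proposition~\ref{prop:sum},
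\[
2\g_0(G)\le|V|+\rank(T_x+T_y)\le\left(\tfrac12+o(1)\right)|E|\qquad\text{as }s\to\infty.
\]
On the other hand, $G$ has girth greater than $r$, so Euler's formula gives
\[
\eg(G)\ge\left(1-\tfrac2r\right)|E|-|V|=\left(1-\tfrac2r-o(1)\right)|E|.
\]
Choosing first $r$ and then $s$ large enough proves the first assertion.

For the second, fix such a graph $G$ with $\eg(G)>h_0:=2\g_0(G)+1$. It has an independently even drawing on $N_{h_0}$. For $h\ge h_0$, the disjoint union of $G$ and $h-h_0$ copies of $K_5$ has an independently even drawing on $N_h$, with one new crosscap for each copy. The Euler genus is additive over components~\cite[Section~4.4]{MT}, so this union has Euler genus $\eg(G)+h-h_0>h$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Every graph satisfies $\eg(G)\le|E|$. By Theorem~\ref{thm:euler}, the ratio $\eg/\eg_0$ is therefore at most $3+o(1)$ for graphs whose average degree tends to infinity, and at most $2+o(1)$ for bipartite such graphs. In the latter class, Theorem~\ref{thm:counter} is asymptotically optimal. We have not been able to decide whether $\eg(G)=O(\eg_0(G))$ and $\g(G)=O(\g_0(G))$ hold for all graphs.

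The graphs in Theorem~\ref{thm:counter} are very large. It remains open which is the smallest nonorientable surface on which the strong Hanani--Tutte theorem fails, and in particular whether the theorem holds on the Klein bottle. The question from~\cite{FK} about amalgamations over three or more vertices also remains open.

\begin{thebibliography}{99}\small

\bibitem{Adi} K.~Adiprasito, Combinatorial Lefschetz theorems beyond positivity, arXiv:1812.10454.

\bibitem{CJRW} N.~Cohen, C.~R.~Johnson, L.~Rodman and H.~J.~Woerdeman, Ranks of completions of partial matrices, in \emph{The Gohberg Anniversary Collection}, Birkh\"auser, 1989.

\bibitem{DGH} R.~W.~Decker, H.~H.~Glover and J.~P.~Huneke, Computing the genus of the 2-amalgamations of graphs, \emph{Combinatorica} 5 (1985).

\bibitem{DLZ} I.~Dinur, S.~Liu and R.~Y.~Zhang, New codes on high dimensional expanders, arXiv:2308.15563.

\bibitem{DS} S.~Dzhenzher and A.~Skopenkov, A quadratic estimation for the K\"uhnel conjecture on embeddings, arXiv:2208.04188.

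\bibitem{FK4} R.~Fulek and J.~Kyn\v{c}l, Counterexample to an extension of the Hanani--Tutte theorem on the surface of genus 4, \emph{Combinatorica} 39 (2019); arXiv:1709.00508.

\bibitem{FKK} R.~Fulek and J.~Kyn\v{c}l, The $\Z_2$-genus of Kuratowski minors, \emph{Discrete Comput. Geom.} 68 (2022); arXiv:1803.05085.

\bibitem{FK} R.~Fulek and J.~Kyn\v{c}l, $\Z_2$-genus of graphs and minimum rank of partial symmetric matrices, \emph{Proc. SoCG 2019}; arXiv:1903.08637. Statement numbers refer to the arXiv version.

\bibitem{FPS} R.~Fulek, M.~J.~Pelsmajer and M.~Schaefer, Strong Hanani--Tutte for the torus, \emph{Proc. SoCG 2021}; arXiv:2009.01683.

\bibitem{GMP} X.~Goaoc, I.~Mabillard, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer and U.~Wagner, On generalized Heawood inequalities for manifolds: a van Kampen--Flores-type nonembeddability result, \emph{Israel J. Math.} 222 (2017); arXiv:1610.09063.

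\bibitem{GK} K.~Gulshen and T.~Kaufman, Symmetric self-dual quantum codes on high dimensional expanders, arXiv:2510.07864.

\bibitem{KNN} G.~Kalai, E.~Nevo and I.~Novik, Bipartite rigidity, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{vK} E.~R.~van Kampen, Komplexe in euklidischen R\"aumen, \emph{Abh. Math. Sem. Univ. Hamburg} 9 (1933).

\bibitem{Ku} W.~K\"uhnel, Manifolds in the skeletons of convex polytopes, tightness, and generalized Heawood inequalities, in \emph{Polytopes: Abstract, Convex and Computational}, Kluwer, 1994.

\bibitem{LU} F.~Lazebnik and V.~A.~Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, \emph{Discrete Appl. Math.} 60 (1995).

\bibitem{Mi} G.~L.~Miller, An additivity theorem for the genus of a graph, \emph{J. Combin. Theory Ser. B} 43 (1987).

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

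\bibitem{PP} S.~A.~Papadakis and V.~Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

\bibitem{PT} P.~Pat\'ak and M.~Tancer, Embeddings of $k$-complexes into $2k$-manifolds, \emph{Discrete Comput. Geom.} 71 (2024); arXiv:1904.02404.

\bibitem{PSS} M.~J.~Pelsmajer, M.~Schaefer and D.~Stasi, Strong Hanani--Tutte on the projective plane, \emph{SIAM J. Discrete Math.} 23 (2009).

\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}, Block additivity of $\Z_2$-embeddings, \emph{Proc. Graph Drawing 2013}, LNCS 8242.

\bibitem{St} S.~Stahl, Permutation-partition pairs: a combinatorial generalization of graph embeddings, \emph{Trans. Amer. Math. Soc.} 259 (1980).

\end{thebibliography}

\end{document}
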